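\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{{\Large Competitive division of a mixed manna: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya extended the Gale--Eisenberg theorem to a manna that mixes goods and bads. For concave, continuous and homogeneous utilities, they showed that competitive divisions exist and can be recognized from the product of utilities or of disutilities.

We give a short and self-contained proof of their full theorem. In positive, negative and null problems alike, prices come from one lemma on the supergradient of a weighted welfare function, and equal budgets need no separate argument. In negative problems, existence follows by minimizing the product of the welfare weights. We assume no monotonicity or differentiability, and use no fixed point theorem.
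\end{abstract}

\section{Introduction and main result}

Partners who wind up a business must share its debts along with its assets, and they may disagree on which items are desirable. The bundle to be divided is then a \textit{mixed manna}. The competitive approach gives all agents the same budget and looks for prices, of either sign, that clear the market.

When there are only goods and utilities are concave and homogeneous, the competitive allocations are those maximizing the product of utilities (\cite{EG}, \cite{E}). Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya \cite{BMSY} found the extension to a mixed manna. It depends on the position of the zero utility profile. If some feasible profile Pareto dominates zero, the problem is \textit{positive}, and the competitive profile maximizes the product of utilities of the agents who can gain at all. If no feasible profile is nonnegative, the problem is \textit{negative}, and the competitive profiles are the efficient, strictly negative critical points of the product of disutilities. In the remaining \textit{null} problems everyone gets zero.

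The proof in \cite{BMSY} treats the three types one after the other. Each time it takes a limit of separating hyperplanes in the space of allocations, which yields personalized prices. It then replaces these by a common price, and perturbs the allocation to show that agents spend the right amounts. Three auxiliary lemmas supply efficiency, the classification of problems, and the existence of a critical point.

Our proof rests on three observations.

First, if an allocation maximizes a weighted sum of utilities, a supergradient of that maximum with respect to the manna is a \textit{common} price, and by homogeneity each agent spends exactly her weighted utility. Giving weight $1/|U_i|$ to an agent with utility $U_i$ therefore makes her spend $+1$ or $-1$. Agents whose utility is zero enter as constraints. Conversely, a single perturbation of a demanded bundle recovers these weights from a competitive price, for both signs of the budget.

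Second, null problems need no new construction. We apply the same lemma once for each agent, with all the others as constraints, and \textit{add} the resulting prices.

Third, in a negative problem we can look for the weights instead of the allocation. Among suitably normalized weights take those with the smallest product. The inequality of arithmetic and geometric means shows that their reciprocals are competitive disutilities.

We use no result of \cite{BMSY}. Beyond compactness and the inequality of means, we need only two textbook facts about convexity, stated in Section 4. We also prove a step that \cite{BMSY} asserts without details, namely that efficiency fixes the direction of the inequality defining a critical point.

\section{The case of linear preferences}

The objects in the proof are explicit when utilities are additive, $u_i(x)=\sum_a u_{ia}x_a$, and there is one unit of each item. This section is only an illustration. Given positive weights $\lambda_i$, a weighted sum of utilities is maximized by handing each item $a$ to an agent with the largest $\lambda_iu_{ia}$, and the price of $a$ is this largest value. In a negative problem with $n$ agents, we minimize $\prod_i\lambda_i$ over the set $\Lambda$ of weights for which the prices add up to at most $-n$.

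\paragraph{A numerical example}

Take two agents and three bads, with $u_1=(-1,-3,-1)$ and $u_2=(-2,-1,-1)$, as in Section 2 of \cite{BMSY}. Then $\Lambda$ is given by
\[
\min\{\lambda_1,2\lambda_2\}+\min\{3\lambda_1,\lambda_2\}+\min\{\lambda_1,\lambda_2\}\geq 2 .
\]
Its vertices are $(1,\frac12)$, $(\frac23,\frac23)$ and $(\frac25,\frac65)$, and the product is smallest at the second. Taking reciprocals gives the utility profile $(-\frac32,-\frac32)$. It is reached by $z_1=(1,0,\frac12)$ and $z_2=(0,1,\frac12)$. Every bad has price $-\frac23$, and each agent spends $-1$.

\paragraph{Contents}

Section 3 credits earlier work and Section 4 sets up the model. Section 5 states the theorem and the tools for proving it. The proofs are completed in Section 6.

\section{Related literature}

\indent 1. The model, the classification of problems and the Theorem are due to \cite{BMSY}; references to its sections and lemmas follow the arXiv version. The requirement that demands be as cheap as possible goes back to Mas-Colell \cite{MC}. The case $\beta=-1$ of our inequality (\ref{test}) already appears in the proof in \cite{BMSY}. Our Lemma 1, and the summation that follows it in Proposition 1, condense the two rescaling arguments used there to derive the welfare conditions from equilibrium. Our Lemma 2 is Lemma 2 of \cite{BMSY}, with a shorter proof in the same spirit.

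2. Studying equilibria through welfare weights is the method of Negishi \cite{N}, and reading prices off the supergradient of a value function is standard convex duality \cite{R}. Weights inversely proportional to utilities are familiar from bargaining theory (Shapley \cite{S}) and from proportional fairness (Kelly \cite{K}). Mariotti and Villar \cite{MV} use them for the division of losses.

3. For additive utilities and bads only, Br\^anzei and Sandomirskiy (\cite{BS}, Appendix A.2) give a short proof that competitive allocations are those maximizing a sum of utilities with such weights. This is the closest precedent for our Proposition 1. The Proposition also covers nonlinear and nonmonotonic utilities, satiated agents, and budgets of all three signs.

4. Our existence argument for negative problems has two algorithmic precedents. Chaudhury, Kroer, Mehta and Nan \cite{CKMN} introduced a dual program for additive bads. Eliminating the prices from it leaves the minimization described in Section 2. The exterior point method of Boodaghians, Chaudhury and Mehta \cite{BCM} repeatedly moves from a supporting hyperplane to the point whose coordinates are the reciprocals of its normal. We make this move once, at an optimum, so no convergence analysis is needed.

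5. Tao and Zheng \cite{TZ} extend the dual program to convex homogeneous disutilities, by means of indirect disutility functions and a version of Roy's identity. Their model does not mix goods with bads. We know of no proof of the Theorem in its full generality other than that of \cite{BMSY}.

\section{The model}

There is a finite set $N$ of $n$ agents and a finite set $A$ of items. A \textit{bundle} is a vector $x\in\R_+^A$. The manna is a bundle $\omega$ with all coordinates strictly positive. Each utility $u_i:\R_+^A\to\R$ is concave, continuous, and homogeneous of degree one. Hence $u_i(0)=0$, and $u_i(sx+tx')\geq su_i(x)+tu_i(x')$ for all $s,t\geq0$.

We write $\F$ for the set of \textit{allocations}, that is, lists of bundles $z=(z_i)_{i\in N}$ with sum $\omega$. The \textit{profile} of $z$ is $u(z)=(u_i(z_i))_{i\in N}$. The set $\U=u(\F)$ of feasible profiles is compact, but need not be convex. A profile $U\in\U$ is \textit{efficient} if no other $V\in\U$ satisfies $V\geq U$. We write $U\ll0$ when all coordinates of $U$ are strictly negative.\smallskip

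\noindent\textbf{Definition 1} \textit{A competitive division consists of an allocation $z$, a price $p\in\R^A$ and a budget $\beta\in\{-1,0,+1\}$ such that each $z_i$ is a best bundle for $i$ among those costing at most $\beta$, and a cheapest one among these best bundles.}\smallskip

Equivalently, every agent $i$ has $p\cdot z_i\leq\beta$ and, for all bundles $x$,
\begin{align}
p\cdot x\leq\beta\ &\Longrightarrow\ u_i(x)\leq u_i(z_i), \label{best}\\
u_i(x)\geq u_i(z_i)\ &\Longrightarrow\ p\cdot x\geq p\cdot z_i. \label{cheap}
\end{align}
Indeed, a bundle violating (\ref{cheap}) would be affordable, and so would be a cheaper best bundle.\smallskip

\noindent\textbf{Lemma 1} \textit{If $(z,p,\beta)$ is competitive, $\beta=\pm1$ and $U=u(z)$, then $u_i(x)\leq\beta U_i\,(p\cdot x)$ for every agent $i$ and every bundle $x$.}

\noindent\textbf{Proof.} Take $\varepsilon>0$ small enough that $t=1-\varepsilon\beta\,(p\cdot x)$ is positive. The bundle $tz_i+\varepsilon x$ costs at most $t\beta+\varepsilon\,p\cdot x=\beta$. By (\ref{best}), $tU_i+\varepsilon u_i(x)\leq U_i$, which is the claim. $\blacksquare$\smallskip

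We use two facts from convex analysis (\cite{R}, Theorem 23.4 and Corollary 11.4.2).

\begin{itemize}
\item[(F1)] A finite concave function $W$ on a convex subset of $\R^d$ has a \textit{supergradient} at each interior point $\omega$: a vector $p$ such that $W(x)\leq W(\omega)+p\cdot(x-\omega)$ throughout the domain.
\item[(F2)] If $D\subset\R^d$ is nonempty, closed and convex and $V\notin D$, there are a vector $\mu$ and a number $\gamma$ such that $\mu\cdot V'\leq\gamma<\mu\cdot V$ for all $V'\in D$.
\end{itemize}

\section{Main result}

An agent is \textit{attracted} if some bundle gives her positive utility, and \textit{repulsed} otherwise. The two groups are denoted by $N_+$ and $N_-$.\footnote{In \cite{BMSY} the bundle must be part of an allocation. For $n\geq2$ this is the same, by homogeneity. For $n=1$ the type of the problem is the sign of $u_1(\omega)$ under both definitions.} Put
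\[
\Gamma=\R_+^{N_+}\times\{0\}^{N_-},\qquad \Gamma^*=\R_{++}^{N_+}\times\{0\}^{N_-},
\]
and note that $\U\cap\Gamma=\U\cap\R_+^N$. The problem is \textit{positive} if $\U\cap\Gamma^*\neq\varnothing$, \textit{negative} if $\U\cap\Gamma=\varnothing$, and \textit{null} if $\U\cap\Gamma=\{0\}$.

When nobody is attracted, ``positive'' and ``null'' mean the same thing. So do the budgets $+1$ and $0$: under either one $u(z)=0$, condition (\ref{cheap}) forces $p\cdot z_i\leq0$, and (\ref{best}) is automatic. In this degenerate case we always say ``null'' and ``budget $0$''. Thus a positive problem, or a budget of $+1$, presupposes $N_+\neq\varnothing$.\smallskip

\noindent\textbf{Lemma 2} \textit{Every problem has exactly one of the three types.}\smallskip

As in \cite{BMSY}, a profile $U\in\U$ is a \textit{critical point} in $\U$ of a function $f$, smooth near $U$, if the linear form $V\mapsto\nabla f(U)\cdot V$ attains at $U$ its maximum or its minimum over $\U$.\smallskip

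\noindent\textbf{Theorem} (\cite{BMSY}) \textit{Every problem has a competitive division. Moreover:}

\noindent $i)$ \textit{In a positive problem the budget is $+1$. The competitive allocations are those whose profile maximizes $\prod_{N_+}U_i$ over $\U\cap\Gamma^*$. This profile is unique; it is positive on $N_+$ and zero on $N_-$.}

\noindent $ii)$ \textit{In a negative problem the budget is $-1$. The competitive allocations are those whose profile is efficient, strictly negative, and a critical point of $\prod_N|U_i|$ in $\U$.}

\noindent $iii)$ \textit{In a null problem the budget is $0$. The competitive allocations are those whose profile is zero.}\smallskip

All prices in the proof come from the next lemma. Given a nonempty set $S\subseteq N$, define the convex cones
\[
X_i=\R_+^A\ \text{ for } i\in S,\qquad X_j=\{x\in\R_+^A\mid u_j(x)\geq0\}\ \text{ for } j\notin S,
\]
and let $\F_S$ be the set of allocations $y$ with $y_i\in X_i$ for all $i$. In particular $\F_N=\F$.\smallskip

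\noindent\textbf{Lemma 3} \textit{Let $S\neq\varnothing$, and take weights $\lambda_i$ that are positive in $S$ and zero outside $S$. If $z\in\F_S$ maximizes $\sum_N\lambda_iu_i(y_i)$ over $y\in\F_S$, there is a price $p$ such that, for every $i\in N$,}
\begin{equation}
p\cdot z_i=\lambda_iu_i(z_i)\qquad\text{\textit{and}}\qquad p\cdot x\geq\lambda_iu_i(x)\ \text{ \textit{for all} } x\in X_i. \label{price}
\end{equation}

Lemmas 1 and 3 give a test of competitiveness that does not mention prices.\smallskip

\noindent\textbf{Proposition 1} \textit{Let $z\in\F$ and $U=u(z)$.}

\noindent $a)$ \textit{Let $\beta=+1$ and $S=N_+\neq\varnothing$, or let $\beta=-1$ and $S=N$. Then $z$ is competitive with budget $\beta$ if and only if $\beta U_i>0$ in $S$, $U_j=0$ outside $S$, and}
\begin{equation}
\sum_{i\in S}\frac{u_i(y_i)}{|U_i|}\leq\beta|S|\qquad\text{\textit{for all} } y\in\F_S. \label{test}
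\end{equation}

\noindent $b)$ \textit{The allocation $z$ is competitive with budget $0$ if and only if $U=0$ and $U$ is efficient.}\smallskip

\textit{Remark 1. Repulsed agents cannot in general be handled by weights instead of constraints. Take $\omega=(2,1)$, $u_1(x)=x_a-x_b$ and $u_2(x)=-(x_a-x_b)^2/(x_a+x_b)$, with $u_2(0)=0$. The allocation $z_1=(1,0)$, $z_2=(1,1)$ is competitive for $p=(1,-1)$ and $\beta=1$. Passing $\varepsilon$ units of $a$ to agent $1$ gains her $\varepsilon$ and costs agent $2$ only $\varepsilon^2/(2-\varepsilon)$. So $z$ maximizes no sum $u_1+\lambda u_2$.}

\section{Appendix: Proofs}

\subsection{Lemma 2}

The types exclude each other. If the problem is neither negative nor null, some allocation $y$ has $u(y)\geq0$ and $u_k(y_k)>0$ for some $k$. Define an allocation $b$ as follows. Each attracted agent $i\neq k$ gets a bundle $b_i\leq\omega/n$ with $u_i(b_i)>0$, repulsed agents get nothing, and $k$ gets the rest. By concavity the profile of $(1-t)y+tb$ is in $\Gamma^*$ for small $t>0$, so the problem is positive. $\blacksquare$

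\subsection{Lemma 3}

For $x\in\R_+^A$ put
\[
W(x)=\sup\Big\{\sum_N\lambda_iu_i(y_i)\ \Big|\ y_i\in X_i\text{ for all }i,\ \sum_Ny_i=x\Big\}.
\]
The supremum is over a nonempty set, because one member of $S$ can take all of $x$. It is finite by continuity of the $u_i$. The function $W$ is concave, as the $u_i$ are concave and the $X_i$ convex. By (F1) it has a supergradient $p$ at $\omega$.

Fix $i$ and $x\in X_i$, and replace $z_i$ by $x$ in the list $z$. Since $z$ attains $W(\omega)$,
\[
\lambda_iu_i(x)-\lambda_iu_i(z_i)\leq W(\omega-z_i+x)-W(\omega)\leq p\cdot(x-z_i).
\]
So $z_i$ maximizes the homogeneous function $\lambda_iu_i(x)-p\cdot x$ on the cone $X_i$. Comparison with $0$ and $2z_i$ shows that the maximum is zero. This is (\ref{price}). $\blacksquare$

\subsection{Proposition 1}

\noindent\textit{Statement $a)$, only if.} Let $(z,p,\beta)$ be competitive. If $\beta=+1$, all small bundles are affordable, so $U\in\Gamma^*$. If $\beta=-1$, the bundle $2z_i$ is strictly cheaper than $z_i$, so (\ref{cheap}) gives $2U_i<U_i$, that is, $U_i<0$. This proves the sign conditions.

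For $y\in\F_S$, condition (\ref{cheap}) gives $p\cdot y_j\geq p\cdot z_j$ outside $S$. The allocations $y$ and $z$ have the same total cost, so by Lemma 1
\[
\sum_S\frac{u_i(y_i)}{|U_i|}\leq\sum_Sp\cdot y_i\leq\sum_Sp\cdot z_i\leq\beta|S| .
\]

\noindent\textit{Statement $a)$, if.} We have $z\in\F_S$, and (\ref{test}) is an equality at $y=z$. So Lemma 3 applies with $\lambda_i=1/|U_i|$ in $S$. For $i\in S$ it gives $p\cdot z_i=\beta$ and $u_i(x)\leq|U_i|\,(p\cdot x)$ for all bundles $x$, which imply (\ref{best}) and (\ref{cheap}). An agent $j\notin S$ occurs only if $\beta=+1$. She is repulsed and $U_j=0$, so (\ref{best}) holds. By (\ref{price}) she spends $0$, and (\ref{cheap}) holds too.\smallskip

\noindent\textit{Statement $b)$, only if.} Both $0$ and $2z_i$ are affordable, so $U_i=0$. If $y\in\F$ and $u(y)\geq0$, then (\ref{cheap}) gives $p\cdot y_i\geq p\cdot z_i$ for all $i$. The totals agree, so these are equalities. Each $y_i$ is therefore affordable, and $u(y)=0$ by (\ref{best}).\smallskip

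\noindent\textit{Statement $b)$, if.} By efficiency, for each agent $k$ the allocation $z$ maximizes $u_k(y_k)$ over $\F_{\{k\}}$. Let $p^k$ be the price given by Lemma 3 for $S=\{k\}$ and $\lambda_k=1$, and put $p=\sum_kp^k$. By (\ref{price}), $p\cdot z_i=0$ for all $i$. If $u_i(x)\geq0$, then (\ref{price}) also gives $p^i\cdot x\geq u_i(x)$, and $p^k\cdot x\geq0$ for $k\neq i$. Thus
\[
u_i(x)\geq0\ \Longrightarrow\ p\cdot x\geq u_i(x),
\]
which implies (\ref{best}) and (\ref{cheap}) for $\beta=0$. $\blacksquare$

\subsection{Main Theorem}

By Proposition 1, the budget of a competitive division determines the type of the problem. Budget $+1$ puts its profile in $\Gamma^*$, so the problem is positive. Under budget $-1$, inequality (\ref{test}) excludes every nonnegative profile, so the problem is negative. Budget $0$ makes the zero profile feasible and efficient, so the problem is null. By Lemma 2 the type in turn determines the budget. It remains, for each type, to restate the test of Proposition 1 and to show that some allocation passes it.

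\subsubsection{Positive problems: statement $i)$}

The product $\prod_{N_+}U_i$ attains its maximum on the compact set $\U\cap\Gamma$. This maximum is positive, so it is attained in $\Gamma^*$.

Let $U=u(z)$ be any maximizer, and let $y\in\F_{N_+}$. By concavity, for small $t>0$ the profile of $(1-t)z+ty$ is at least $(1-t)U+tu(y)$ and lies in $\Gamma^*$. Hence
\[
\prod_{N_+}\Big(1+t\Big(\frac{u_i(y_i)}{U_i}-1\Big)\Big)\leq1 .
\]
The term of first order in $t$ gives (\ref{test}), so $z$ is competitive.

Conversely, let $z$ be competitive, so that $U=u(z)$ lies in $\Gamma^*$ and satisfies (\ref{test}). For any $V\in\U\cap\Gamma^*$ the ratios $V_i/U_i$, $i\in N_+$, have average at most $1$. By the inequality of means their product is at most $1$, with equality only if $V=U$. So $U$ is the unique maximizer.

\subsubsection{Negative problems: statement $ii)$}

\noindent\textbf{Step 1.} \textit{A profile $U\in\U$ with $U\ll0$ satisfies (\ref{test}) if and only if it is efficient and critical.}

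Put $\varphi(V)=\sum_NV_i/|U_i|$, so that $\varphi(U)=-n$. The gradient of $\prod_N|V_i|$ at $U$ is a nonzero multiple of $(1/|U_i|)_{i\in N}$. So $U$ is critical when it maximizes or minimizes $\varphi$ over $\U$. Inequality (\ref{test}) says that it maximizes $\varphi$, and this implies efficiency.

It remains to show that an efficient minimizer $U$ is also a maximizer. Giving the whole manna to $i$ shows that $u_i(\omega)/|U_i|\geq-n$, that is, $u_i(\omega/n)\geq U_i$. By efficiency $U$ is the profile of the equal split. The equal split lies in the relative interior of $\F$, and it minimizes there the concave function $\varphi\circ u$. A concave function with a minimum at a relative interior point is constant, so $U$ maximizes $\varphi$ as well.\medskip

\noindent\textbf{Step 2.} \textit{Some profile $U\in\U$ with $U\ll0$ satisfies (\ref{test}).}

The set $D=\U-\R_+^N$ is closed because $\U$ is compact, and convex because utilities are concave. Define the closed set of weights
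\[
\Lambda=\{\lambda\in\R_+^N\mid\lambda\cdot U\leq-n\text{ for all }U\in\U\}.
\]
We claim that
\begin{equation}
V\leq0\text{ and }V\notin D\ \Longrightarrow\ \sum_N\mu_i|V_i|<n\ \text{ for some }\mu\in\Lambda. \label{sep}
\end{equation}
Take $\mu$ and $\gamma$ from (F2). Then $\mu\geq0$, because $D$ is unbounded below in each coordinate. Hence $\gamma<\mu\cdot V\leq0$, and rescaling so that $\gamma=-n$ proves (\ref{sep}).

The problem is negative, so $0\notin D$, and $\Lambda$ is nonempty by (\ref{sep}). Giving the whole manna to $i$ shows that $\lambda_iu_i(\omega)\leq-n$ on $\Lambda$. Thus each coordinate is bounded away from zero on $\Lambda$, and the product $\prod_N\lambda_i$ has compact sublevel sets there. Let $\lambda\in\Lambda$ minimize this product, and put $V_i=-1/\lambda_i$.

If $V\notin D$, then (\ref{sep}) gives $\mu\in\Lambda$ with $\sum_N\mu_i/\lambda_i<n$. By the inequality of means $\prod_N\mu_i<\prod_N\lambda_i$, a contradiction. So some $U\in\U$ satisfies $U\geq V$. Since $\lambda\cdot U\leq-n=\lambda\cdot V$ and all $\lambda_i$ are positive, $U=V$. Thus $U\ll0$ and $\lambda_i=1/|U_i|$, and the statement $\lambda\in\Lambda$ is exactly (\ref{test}).

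\subsubsection{Null problems: statement $iii)$}

Here the zero profile is feasible and efficient. Existence and the characterization both follow from Proposition 1 $b)$. This completes the proof of the Theorem. $\blacksquare$

\end{document}
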